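\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{latexsym}
\theoremheaderfont{\bfseries}
\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{exa}[theorem]{Example}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{ass}[theorem]{General Assumption}}
\newenvironment{proof}{\noindent{\scshape Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
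\DeclareMathOperator{\we}{we}
\DeclareMathOperator{\GL}{GL}

\title{A Short Proof of the MacWilliams Identity\\ for Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bfseries Abstract:}
The MacWilliams Identity of Gluesing-Luerssen and Schneider relates the adjacency matrices of minimal encoders of a convolutional code and its dual by way of a state space isomorphism.
A short, self-contained proof will be given for arbitrary Forney indices.
One character sum shows that each entry of the transformed adjacency matrix enumerates the solutions of a single polynomial equation.
Truncating the rows of the dual encoder shows that the same equation describes the transitions of that encoder.
The isomorphism is obtained in closed form, and neither graph duality nor realization theory is needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
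\section{Introduction}\label{S-Intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
By MacWilliams' theorem~\cite{MacW63} the weight enumerator of a linear block code determines that of its dual, and the usual proof amounts to one character sum.
For convolutional codes even the correct statement took a long time to emerge.
Shearer/McEliece~\cite{SM77} observed in 1977 that the classical path weight enumerator obeys no such identity.
In 1992 Abdel-Ghaffar~\cite{Ab92} found transformation formulas for codes of degree one by counting weights separately for each pair of states.
These counts form the adjacency matrix of the encoder.
In 2006 Gluesing-Luerssen/Schneider~\cite[Conj.~5.2]{GS06} conjectured that the adjacency matrices~$\Lambda$ and~$\wh\Lambda$ of any minimal encoders of a $k$-dimensional code over~$\F_q$ and of its dual satisfy
\begin{equation}\label{e-intro}
   \wh\Lambda_{X,Y}=q^{-k}\HH\big((\cH\Lambda^t\cH^{-1})_{XP,YP}\big)\text{ for all states }X,\,Y
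\end{equation}
with a suitable invertible matrix~$P$.
Here~$\cH$ is the normalized character table of the state space and~$\HH$ is the MacWilliams transformation for block codes.
Their main result \cite[Thms.~5.8, 5.10, 5.12]{GS06} establishes~\eqref{e-intro}, with an explicit~$P$, whenever one of the two codes has all Forney indices at most one.
Building on that work they settled the general case in~\cite[Thm.~3.4]{GS09}.
Their method is to determine the entries on both sides case by case, to split the space of state pairs into three summands, and to assemble~$P$ from isomorphisms between the summands.

The simplest arguments known to us are due to Forney~\cite{Fo09},~\cite{Fo11} and Lai/Hsieh/Lu~\cite{LHL16}.
Both regard the transitions of an encoder as a block code and apply Poisson summation to it.
The orthogonal block code then has to be related to the dual convolutional code.
Forney, whose result covers group codes on arbitrary graphs, does this with the normal graph duality theorem~\cite{Fo01}.
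In~\cite[Lem.~5]{LHL16} it is done by a transfer function computation, along with the fact that dual codes have the same degree.
Either way one arrives at an identity for a particular realization, constructed for the purpose, of the time-reversed dual code; see \cite[footnotes~1 and~2]{Fo09}.
In order to reach~\eqref{e-intro} for a prescribed minimal encoder one still has to reverse time, check that this realization is minimal, and invoke the uniqueness of minimal realizations.
A formula for~$P$ takes further work.

In this paper we will prove~\eqref{e-intro} directly, for all codes and with an explicit~$P$.
We keep the character sum.
All the remaining steps just listed are replaced by one polynomial identity and a comparison of leading coefficients.
The equality of the degrees of dual codes, and the fact that the adjacency matrix is an invariant of the code up to state space isomorphism~\cite[Thm.~4.1]{GL05}, will come out of the proof rather than go into it.

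We will proceed as follows.
Section~\ref{S-Prelim} fixes the state space description.
In Section~\ref{S-Transform} we will write the entries of $q^{-k}\HH(\cH\Lambda^t\cH^{-1})$ as weight enumerators (Proposition~\ref{P-Gamma}).
In Section~\ref{S-Duality} we will construct~$P$ (Lemma~\ref{L-P}) and deduce the identity (Theorem~\ref{T-MacW}).
These three statements make up the entire proof.
In Section~\ref{S-Small} we will read off the matrices given in~\cite{GS06}.

The ingredients are classical, and our contribution is the short route through them.
Proposition~\ref{P-Gamma} is the Poisson summation of~\cite{Fo09},~\cite{LHL16} with states written as polynomial vectors in the manner of Fuhrmann~\cite{Fu76}.
The resulting equation describes a syndrome former, and labeling encoder states by syndrome former states goes back to Forney~\cite{Fo73}; see also \cite[Sec.~II]{TO12}.
The truncation is the shift-and-cut operation of Rapisarda/Willems~\cite{RW97}, and the argument with leading coefficients is the one behind the predictable degree property~\cite{Fo75}.

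Let us finally set up the terminology, which follows~\cite{GS06}.
Let $\F=\F_q$ have characteristic~$p$.
Vectors are rows, and~$M^t$ is the transpose of~$M$.
A matrix $G\in\F[z]^{k\times n}$ is {\em basic\/} if $G\tilde G=I_k$ for some polynomial matrix~$\tilde G$.
In that case $\cC=\im G:=\{uG\mid u\in\F[z]^k\}$ is a {\em convolutional code\/} with {\em encoder\/}~$G$, and its {\em degree\/}~$\delta$ is the largest degree of a $k$-minor of~$G$.
The encoder is {\em minimal\/} if its row degrees add up to~$\delta$, and these are then called the {\em Forney indices}.
The {\em dual code\/} is
\[
   \wh\cC:=\{w\in\F[z]^n\mid wG^t=0\}.
\]
Being the kernel of a surjection onto $\F[z]^k$, it is a direct summand of $\F[z]^n$ and thus a convolutional code of dimension $n-k$.
We write~$\wt$ for the Hamming weight and put $\we(V):=\sum_{v\in V}W^{\wt(v)}\in\C[W]$ for any subset $V\subseteq\F^n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
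\section{Preliminaries}\label{S-Prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
It will be convenient to describe the controller canonical form row by row.

\begin{definition}\label{D-CCF}
Let $G\in\F[z]^{k\times n}$ be a minimal encoder whose rows $g_i=\sum_{\nu=0}^{\delta_i}g_{i,\nu}z^\nu$ have degrees~$\delta_i$.
Index the coordinates of the {\em state space\/}~$\F^\delta$ by the pairs $(i,\nu)$, where $1\leq i\leq k$ and $1\leq\nu\leq\delta_i$, in lexicographic order.
Let~$e_{i,\nu}$ be the unit vectors and put $e_{i,\delta_i+1}:=0$.
The {\em controller canonical form\/} $(A,B,C,D)$ of~$G$ is given by
\[
\begin{array}{ll}
  \text{row $(i,\nu)$ of }A=e_{i,\nu+1},\qquad&\text{row $i$ of }B=e_{i,1},\\[.5ex]
  \text{row $(i,\nu)$ of }C=g_{i,\nu},&\text{row $i$ of }D=g_{i,0}.
\end{array}
\]
For $X,Y\in\F^\delta$ and $v\in\F^n$ we call $(X,v,Y)$ a {\em transition\/} of~$G$ if
\[
   Y=XA+uB\ \text{ and }\ v=XC+uD\ \text{ for some }u\in\F^k.
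\]
The {\em adjacency matrix\/} $\Lambda\in\C[W]^{q^\delta\times q^\delta}$ of~$G$ has the entries
\[
   \Lambda_{X,Y}:=\we\{v\in\F^n\mid (X,v,Y)\text{ is a transition of }G\}.
\]
\end{definition}

The following data will be in force for the rest of the paper.

\begin{ass}\label{A-data}
Let~$G$ be a minimal encoder of~$\cC$, with the notation of Definition~\ref{D-CCF}, and let~$\wh G$ be any minimal encoder of~$\wh\cC$.
The objects belonging to~$\wh G$ are denoted by $\wh g_j,\ \wh g_{j,\mu},\ \wh\delta_j,\ \wh\delta$, $(\wh A,\wh B,\wh C,\wh D)$, and~$\wh\Lambda$.
\end{ass}

Only three facts about encoders will be used, all immediate from the definitions.

\begin{remark}\label{R-basic}\
\begin{itemize}
\item[(a)] $D$ has rank~$k$, since $D\tilde G(0)=I_k$.
\item[(b)] The leading coefficients $g_{1,\delta_1},\ldots,g_{k,\delta_k}$ are linearly independent.
      Indeed, the $k$-minors of the matrix with these rows are the coefficients of $z^{\delta_1+\ldots+\delta_k}$ in the $k$-minors of~$G$, and by minimality one of them is nonzero.
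      The same applies to~$\wh G$.
\item[(c)] The dual of~$\wh\cC$ is~$\cC$.
      Indeed, $G(I-\tilde GG)=0$ shows that the transposed columns of $I-\tilde GG$ lie in~$\wh\cC$.
      Hence every $v\in\F[z]^n$ orthogonal to~$\wh\cC$ satisfies $v=v\tilde GG\in\cC$.
      The other inclusion is clear.
\end{itemize}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Transformed Adjacency Matrix}\label{S-Transform}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we will compute the right hand side of~\eqref{e-intro}.
Put $\chi(a):=\zeta^{\tau(a)}$, where $\zeta\in\C$ is a primitive $p$-th root of unity and $\tau:\F\longrightarrow\F_p$ is the trace.
Since~$\chi$ is a nontrivial character of $(\F,+)$, we have for $b\in\F^m$
\begin{equation}\label{e-orth}
   \sum_{a\in\F^m}\chi(ab^t)=\begin{cases}q^m,&\text{if }b=0,\\0,&\text{else.}\end{cases}
\end{equation}

\begin{definition}\label{D-Gamma}
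The {\em MacWilliams matrix\/} is $\cH:=q^{-\delta/2}\big(\chi(XY^t)\big)_{X,Y\in\F^\delta}$.
The {\em MacWilliams transformation\/} is the linear map
\[
   \HH(f):=\big(1+(q-1)W\big)^n f\Big(\frac{1-W}{1+(q-1)W}\Big)
\]
on the polynomials $f\in\C[W]$ of degree at most~$n$.
Letting~$\HH$ act entrywise, we put
\[
   \Gamma:=q^{-k}\HH(\cH\Lambda^t\cH^{-1}).
\]
\end{definition}

Equation~\eqref{e-orth} shows that~$\cH$ is indeed invertible, with inverse $q^{-\delta/2}\big(\chi(-XY^t)\big)_{X,Y}$.
It also shows that $\sum_{a\in\F}\chi(-ba)W^{\wt(a)}$ equals $1+(q-1)W$ for $b=0$ and $1-W$ for $b\in\F^*$.
Taking the product over the coordinates~$b$ of $v\in\F^n$ we obtain the familiar formula
\begin{equation}\label{e-Hmon}
   \HH\big(W^{\wt(v)}\big)=\sum_{w\in\F^n}\chi(-vw^t)\,W^{\wt(w)}.
\end{equation}

We will read states as polynomial vectors by means of
\[
   \sigma:\F^\delta\longrightarrow\F[z]^k,\quad
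   S\longmapsto\Big(\sum_{\nu=1}^{\delta_i}S_{i,\nu}z^{\nu-1}\Big)_{i=1,\ldots,k}.
\]
This is an $\F$-isomorphism onto the space of vectors whose $i$th entry has degree less than~$\delta_i$ for all~$i$, where $\deg0=-\infty$.

\begin{proposition}\label{P-Gamma}
For all $S,\,T\in\F^\delta$ we have
\[
   \Gamma_{S,T}=\we\{w\in\F^n\mid wG^t=\sigma(S)-z\sigma(T)\}.
\]
\end{proposition}
\begin{proof}
By Remark~\ref{R-basic}(a) each transition of~$G$ arises from exactly one pair $(X,u)\in\F^\delta\times\F^k$. Therefore
\[
  (\cH\Lambda^t\cH^{-1})_{S,T}=q^{-\delta}\sum_{X,u}\chi\big((XA+uB)S^t-XT^t\big)\,W^{\wt(XC+uD)},
\]
and~\eqref{e-Hmon} yields
\[
  \Gamma_{S,T}=\sum_{w\in\F^n}W^{\wt(w)}\,q^{-\delta-k}\sum_{X,u}
     \chi\big(X(SA^t-T-wC^t)^t+u(SB^t-wD^t)^t\big).
\]
By~\eqref{e-orth} this is the weight enumerator of the set of all~$w$ such that $wD^t=SB^t$ and $wC^t=SA^t-T$.
In coordinates these conditions read as
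\[
   wg_{i,\nu}^t=S_{i,\nu+1}-T_{i,\nu}\ \text{ for }1\leq i\leq k,\ 0\leq\nu\leq\delta_i,
\]
where $S_{i,\delta_i+1}:=0=:T_{i,0}$.
This is the equation $wG^t=\sigma(S)-z\sigma(T)$, written out coefficient by coefficient.
\end{proof}

\begin{exa}\label{E-1}
Let $q=3$ and $G=\left(\begin{smallmatrix}1+z^2&2+z&0\\1&0&2\end{smallmatrix}\right)$ as in \cite[Exa.~5.13]{GS06}.
Then $\delta_1=2,\ \delta_2=0$, and
\[
   wG^t=(w_1+2w_2+w_2z+w_1z^2,\ w_1+2w_3).
\]
For $S=(1,1)$ and $T=(1,2)$ we find $\sigma(S)-z\sigma(T)=(1+z^2,\,0)$.
The only solution is $w=(1,0,1)$, and thus $\Gamma_{S,T}=W^2$.
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The MacWilliams Identity}\label{S-Duality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We will now show that the equation in Proposition~\ref{P-Gamma} describes the transitions of~$\wh G$.
For $f\in\F[z,z^{-1}]^n$ let $[f]_+$ be obtained from~$f$ by deleting all terms with a negative power of~$z$.
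Define $R\in\F[z]^{\wh\delta\times n}$ by
\[
   \text{row $(j,\mu)$ of }R=[z^{-\mu}\wh g_j]_+\quad\text{for }1\leq j\leq n-k,\ 1\leq\mu\leq\wh\delta_j.
\]
The relations $[z^{-\mu}\wh g_j]_+=\wh g_{j,\mu}+z[z^{-\mu-1}\wh g_j]_+$ for $0\leq\mu\leq\wh\delta_j$ say that
$\wh G=\wh D+z\wh BR$ and $R=\wh C+z\wh AR$.
Hence for all $X\in\F^{\wh\delta}$ and $u\in\F^{n-k}$
\begin{equation}\label{e-key}
   XR+u\wh G=(X\wh C+u\wh D)+z(X\wh A+u\wh B)R.
\end{equation}
One may think of~$XR$ as the output which the dual encoder produces from state~$X$ without further input.
The desired isomorphism maps~$X$ to the syndrome of this output.

\begin{lemma}\label{L-P}
One has $\wh\delta=\delta$, and there is a unique $P\in\GL_\delta(\F)$ such that
\[
    \sigma(XP)=XRG^t\text{ for all }X\in\F^\delta.
\]
\end{lemma}
\begin{proof}
Since $\wh g_jg_i^t=0$ we have
\[
   [z^{-\mu}\wh g_j]_+\,g_i^t=\big([z^{-\mu}\wh g_j]_+-z^{-\mu}\wh g_j\big)g_i^t.
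\]
The first factor on the right contains only negative powers of~$z$, so this polynomial has degree less than~$\delta_i$.
Thus the rows of~$RG^t$ lie in the image of~$\sigma$, and the stated equation defines a unique matrix $P\in\F^{\wh\delta\times\delta}$.

Next consider the vectors $[z^m\wh g_j]_+$ for all~$j$ and all $m\geq-\wh\delta_j$.
Their leading terms are $\wh g_{j,\wh\delta_j}z^{m+\wh\delta_j}$.
By Remark~\ref{R-basic}(b) those of any fixed degree have linearly independent leading coefficients, and so the whole family is linearly independent over~$\F$.
Its members with $m<0$ are the rows of~$R$, while those with $m\geq0$ span~$\wh\cC$.
Now $XP=0$ means $XR\in\wh\cC$ and therefore forces $X=0$.
In particular $\wh\delta\leq\delta$.
By Remark~\ref{R-basic}(c) we may interchange the two codes.
Hence $\wh\delta=\delta$, and~$P$ is invertible.
\end{proof}

This brings us to the main result.

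\begin{theorem}\label{T-MacW}
Let~$G$ and~$\wh G$ be any minimal encoders of~$\cC$ and~$\wh\cC$, and let $P\in\GL_\delta(\F)$ be as in Lemma~\ref{L-P}. Then
\begin{equation}\label{e-MacW}
   \wh\Lambda_{X,Y}=q^{-k}\HH\big((\cH\Lambda^t\cH^{-1})_{XP,YP}\big)\text{ for all }X,\,Y\in\F^\delta.
\end{equation}
\end{theorem}
\begin{proof}
By Proposition~\ref{P-Gamma} and Lemma~\ref{L-P} the right hand side is the weight enumerator of the set of all $w\in\F^n$ satisfying
\begin{equation}\label{e-trans}
    (w-XR+zYR)\,G^t=0.
\end{equation}
We have to show that~\eqref{e-trans} holds if and only if $(X,w,Y)$ is a transition of~$\wh G$.

For a transition with input~$u$, Equation~\eqref{e-key} gives $w-XR+zYR=u\wh G$, and~\eqref{e-trans} follows.
Conversely,~\eqref{e-trans} implies $w-XR+zYR=a\wh G$ for some $a\in\F[z]^{n-k}$.
Put $u:=a(0)$.
Evaluating at $z=0$ we get $w=X\wh C+u\wh D$, and thus $(X,w,Y')$ is a transition for $Y':=X\wh A+u\wh B$.
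By the first part,~\eqref{e-trans} holds for~$Y'$ as well as for~$Y$.
Subtraction yields $(Y-Y')RG^t=0$, and $Y=Y'$ follows from Lemma~\ref{L-P}.
\end{proof}

\begin{exa}\label{E-2}
The dual of the code in Example~\ref{E-1} has the minimal encoder $\wh G=(2+z,\ 2+2z^2,\ 2+z)$. We obtain
\[
   R=\begin{pmatrix}1&2z&1\\0&2&0\end{pmatrix},\quad
   RG^t=\begin{pmatrix}1+z&0\\1+2z&0\end{pmatrix},\quad
   P=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\]
This is the very matrix that was found by a search in \cite[Exa.~5.13]{GS06}.
The only transition of~$\wh G$ from $X=(1,0)$ to $Y=(0,1)$ has output $(1,0,1)$.
Since $XP=(1,1)$ and $YP=(1,2)$, this agrees with Example~\ref{E-1}.
\end{exa}

The identity can also be phrased without reference to encoders.
For $M\in\GL_\delta(\F)$ let $\cP(M)$ be the permutation matrix with ones at the positions $(X,XM)$, so that
$\big(\cP(M)\Lambda\cP(M)^{-1}\big)_{X,Y}=\Lambda_{XM,YM}$.
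The set~$[\Lambda]$ of all these conjugates of~$\Lambda$ is the {\em generalized adjacency matrix}.

\begin{corollary}\label{C-classes}
The classes $[\Lambda]$ and $[\wh\Lambda]$ depend only on~$\cC$, and
\[
    [\wh\Lambda]=q^{-k}\HH\big(\cH[\Lambda]^t\cH^{-1}\big).
\]
\end{corollary}
\begin{proof}
Theorem~\ref{T-MacW} states that $\wh\Lambda=\cP(P)\Gamma\cP(P)^{-1}$.
Hence $[\wh\Lambda]=[\Gamma]$ does not depend on the choice of~$\wh G$, and by symmetry $[\Lambda]$ does not depend on that of~$G$.
Comparing entries one finds $\cP(M)^t=\cP(M)^{-1}$ and $\cH\cP(M)=\cP\big((M^t)^{-1}\big)\cH$.
Thus conjugating~$\Lambda$ by~$\cP(M)$ conjugates~$\Gamma$ by $\cP\big((M^t)^{-1}\big)$, and the transformation maps $[\Lambda]$ onto~$[\Gamma]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Codes with Forney Indices at Most One}\label{S-Small}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
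It remains to recover the particular matrices in \cite[Thms.~5.8, 5.10]{GS06}.
By Lemma~\ref{L-P} the entry of~$P$ in row $(j,\mu)$ and column $(i,\nu)$ is the coefficient of~$z^{\nu-1}$ in $[z^{-\mu}\wh g_j]_+\,g_i^t$.
With coefficients beyond the degree of a row taken to be zero, this gives
\begin{equation}\label{e-Pentries}
   P_{(j,\mu),(i,\nu)}=\sum_{l=0}^{\nu-1}\wh g_{j,\mu+\nu-1-l}\;g_{i,l}^t
                      =-\sum_{l=0}^{\mu-1}\wh g_{j,l}\;g_{i,\mu+\nu-1-l}^t.
\end{equation}
The second equality holds because the two sums add up to the coefficient of $z^{\mu+\nu-1}$ in $\wh g_jg_i^t=0$.

\begin{corollary}\label{C-small}\
\begin{itemize}
\item[(1)] If all Forney indices of~$\wh\cC$ are at most one, then $-\wh B^t\wh DC^t=P$.
\item[(2)] If all Forney indices of~$\cC$ are at most one, then $-\wh CD^tB=-P$.
\end{itemize}
In either case the matrix on the left is invertible, and~\eqref{e-MacW} holds with this matrix in place of~$P$.
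\end{corollary}
\begin{proof}
(1) Only $\mu=1$ occurs, and row $(j,1)$ of $\wh B^t\wh D$ is~$\wh g_{j,0}$.
The last expression in~\eqref{e-Pentries} reduces to $-\wh g_{j,0}\,g_{i,\nu}^t$, as required.
\\
(2) Only $\nu=1$ occurs, and column $(i,1)$ of $D^tB$ is~$g_{i,0}^t$.
The first sum in~\eqref{e-Pentries} reduces to $\wh g_{j,\mu}\,g_{i,0}^t$, and so $P=\wh CD^tB$.
\\
Finally, replacing~$w$ by~$-w$ in Proposition~\ref{P-Gamma} shows $\Gamma_{-S,-T}=\Gamma_{S,T}$.
Therefore~\eqref{e-MacW} is valid for~$-P$ as well as for~$P$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We derived the MacWilliams Identity for convolutional codes by showing that both of its sides enumerate the solutions~$w$ of $(w-XR+zYR)G^t=0$.
The argument applies to every pair of minimal encoders of mutually dual codes and makes no distinction between Forney indices.
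It yields the main result of~\cite{GS06}, including the explicit matrices, together with the general case first proven in~\cite{GS09}.
The state space isomorphism is the coefficient matrix of the single product~$RG^t$.

\end{document}
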